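\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{Arc-Pancyclicity of Regular Multipartite Tournaments:\\ A Proof of the Zhou--Zhang Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $c$-partite tournament is obtained by orienting the edges of a complete $c$-partite graph.
We prove that if $c\ge6$, then each arc of a regular $c$-partite tournament on $n$ vertices lies on cycles of all lengths $4,5,\ldots,n$.
This settles in full a conjecture of Zhou and Zhang, which Xia recently proved for $c\ge93$.
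For $c\in\{4,5\}$, where $4$-cycles can be missing, we prove that each arc lies on cycles of all lengths $5,6,\ldots,n$ provided that $n>40$.
It follows that Xia's conjecture on the number of cycle lengths through an arc holds whenever $n>40$.
\end{abstract}

\section{Introduction}

A \emph{$c$-partite tournament} is a digraph obtained by orienting the edges of a complete $c$-partite graph.
It is \emph{$r$-regular} if all its indegrees and outdegrees equal $r$.
In that case the partite sets have a common cardinality $\alpha$, the order is $n=c\alpha$, and $r=(n-\alpha)/2$.
A digraph of order $n$ is \emph{$k$-arc-pancyclic} if each of its arcs lies on cycles of all lengths $k,k+1,\ldots,n$.
It is \emph{vertex-pancyclic} if each of its vertices lies on cycles of all lengths $3,4,\ldots,n$.

By a theorem of Alspach \cite{Alspach}, regular tournaments (the case $\alpha=1$) are $3$-arc-pancyclic.
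For $\alpha\ge2$ an arc need not lie on a triangle.
Zhou and Zhang \cite{ZZ} showed that for $c\ge6$ all the lengths $4,\ldots,c$ still occur through each arc, and that the length $4$ can be missing for $c=5$.
They made the following conjecture.

\begin{conjecture}[\cite{ZZ}]\label{conj:ZZ}
Every regular $c$-partite tournament with $c\ge6$ is $4$-arc-pancyclic.
\end{conjecture}

Xia \cite{Xia} proved Conjecture~\ref{conj:ZZ} for $c\ge93$, and obtained the lengths $4,\ldots,n-\alpha+1$ for $c\ge7$.
Earlier, Yeo \cite{Yeo2007} had shown that if $c\ge4$ and $n>13917$, then any two vertices of a regular $c$-partite tournament are joined by paths of all lengths $42,\ldots,n-1$.
Taken together, these results also give the conjecture when $c\ge7$ and $n>13917$.
Our main result is the whole conjecture.

\begin{theorem}\label{thm:main}
Let $c\ge6$. Then every regular $c$-partite tournament is $4$-arc-pancyclic.
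\end{theorem}

The starting length $4$ is optimal for all $\alpha\ge2$ by \cite[Proposition 4.3]{Xia}.
The bound $c\ge6$ is also optimal, even for large $n$; see Proposition~\ref{prop:noC4}.
Our second result shows that for four or five partite sets only the length $4$ is lost, with at most finitely many exceptions.

\begin{theorem}\label{thm:45}
Let $T$ be a regular $c$-partite tournament with partite sets of cardinality $\alpha$.
If $c=4$ and $\alpha\ge12$, or if $c=5$ and $\alpha\ge6$, then $T$ is $5$-arc-pancyclic.
\end{theorem}

There is no such result for $c=3$, since all cycle lengths in a blow-up of a directed triangle are multiples of three.

Xia \cite[Conjecture 3]{Xia} conjectured that for $c\ge4$ and $\alpha\ge2$, at least $n-3$ different cycle lengths occur through each arc.
Yeo proved that regular $c$-partite tournaments are vertex-pancyclic if $c\ge5$ \cite{YeoVertex}, or if $c=4$ and $n>13917$ \cite{Yeo2007}.
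Our theorems have the following consequences for these two questions.

\begin{corollary}\label{cor:lengths}
Let $T$ be a regular $c$-partite tournament of order $n$, where $c\ge4$.
If $c\ge6$ or $n>40$, then each arc of $T$ lies on cycles of at least $n-3$ different lengths.
\end{corollary}

\begin{corollary}\label{cor:vertex}
Every regular $4$-partite tournament with more than $40$ vertices is vertex-pancyclic.
\end{corollary}

Both theorems are proved by deleting a few vertices around the given arc and using a Hamiltonian cycle of what remains.
The next theorem supplies this cycle.
A partition $(Y,Z,R_1,R_2)$ of the vertex set of a regular $c$-partite tournament is \emph{tight} if $Y$ is a partite set, $Z$ is a union of $c/3$ partite sets, $|R_1|=|R_2|>0$, no arc goes from $R_2$ to $R_1$, and
\[
R_1\to Y\to R_2\to Z\to R_1 .
\]
Here $X\to X'$ means that each vertex of $X$ dominates each vertex of $X'$.
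A tight partition can exist only if $3$ divides $c$.

\begin{theorem}\label{thm:delete}
Let $T$ be a regular $c$-partite tournament with partite sets of cardinality $\alpha\ge2$, where $(c-3)\alpha\ge6$.
Let $F\subseteq V(T)$ satisfy $1\le|F|\le(c-3)\alpha/3+1$.
Then $T-F$ is Hamiltonian, unless $|F|=(c-3)\alpha/3+1$ and $T$ has a tight partition $(Y,Z,R_1,R_2)$ with $F\subseteq Z$.
\end{theorem}

For $|F|<(c-3)\alpha/3+1$ this follows from Yeo's irregularity criterion \cite{YeoClose}.
What we add is the boundary case, which is exactly what $c=6$ requires.

The lengths up to about $n-\alpha$ in Theorem~\ref{thm:main} come from Xia's argument \cite[Section 3]{Xia}.
The main new step concerns the remaining lengths.
For an arc $xy$, we choose an out-neighbor $t$ of $y$ such that $N^+(y)\cup N^+(t)$ is large.
A short cycle through $xyt$ can then be merged with a Hamiltonian cycle of the rest without losing $xy$ (Lemma~\ref{lem:absorb}).
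This merging is in the spirit of the insertion technique of Bang-Jensen, Gutin, and Huang \cite{BGH}.

Since $\alpha$ is even when $c=4$, our results leave nine pairs $(c,\alpha)$ with $c\ge4$ undecided: $c=4$ with $\alpha\in\{2,4,6,8,10\}$, and $c=5$ with $\alpha\in\{2,3,4,5\}$.
For these pairs Theorem~\ref{thm:delete} does not allow us to delete five vertices, and we have not been able to prove the following statement.

\begin{conjecture}
Every regular $c$-partite tournament with $c\in\{4,5\}$ is $5$-arc-pancyclic.
\end{conjecture}

For recent results on balanced cycles and cycle factors in large regular multipartite tournaments, see \cite{CWWY}.

\medskip

We prove Theorem~\ref{thm:delete} in Section~\ref{sec:delete} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:45} contains the proofs of Theorem~\ref{thm:45} and the corollaries, followed by a construction showing that the starting length $5$ is optimal.

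\medskip
\noindent
\textbf{Notation.}
From now on, $T$ is an $r$-regular $c$-partite tournament with $c\ge4$, vertex set $V$, order $n$, and partite sets of cardinality $\alpha$.
The partite set containing $v$ is $V_v$, and $d_X^-(v)$ is the number of in-neighbors of $v$ in $X$.
We write $e(X,X')$ for the number of arcs from $X$ to $X'$, and $\varepsilon(X,X')=e(X,X')+e(X',X)$ for disjoint $X$ and $X'$.
Paths and cycles are directed, and in set operations they stand for their vertex sets.
On a cycle $C$, the vertices $v^-,v,v^+$ are consecutive, and $C[u,v]$ is the subpath from $u$ to $v$.
A \emph{cycle factor} is a spanning union of disjoint cycles.
The \emph{converse} of $T$ is obtained by reversing all arcs.
We often use that regularity gives $e(X,V\setminus X)=e(V\setminus X,X)$ for all $X\subseteq V$.

\section{Proof of Theorem \ref{thm:delete}}\label{sec:delete}

We start with two known results. The short proof of the first is included for completeness.

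\begin{lemma}[{\cite[Lemma 2.3]{Xia}}]\label{lem:cut}
If $X_1,X_2\subseteq V$ are disjoint and nonempty, then
\[
\varepsilon(X_1,X_2)\left(\frac1{|X_1|}+\frac1{|X_2|}\right)\ge|X_1|+|X_2|-\alpha .
\]
\end{lemma}

\begin{proof}
Put $a=|X_1|$ and $b=|X_2|$.
Let the $i$th partite set that meets $X_1\cup X_2$ have $a_i$ vertices in $X_1$ and $b_i$ vertices in $X_2$.
The function $ab/(a+b)$ is concave and homogeneous of degree one, hence superadditive. Therefore
\[
ab-\varepsilon(X_1,X_2)=\sum_ia_ib_i\le\alpha\sum_i\frac{a_ib_i}{a_i+b_i}\le\frac{\alpha ab}{a+b}.\qedhere
\]
\end{proof}

\begin{theorem}[{Yeo \cite{Yeo1997}; see also \cite[Theorem 2.2]{Xia}}]\label{thm:yeo}
Consider a cycle factor of a multipartite tournament with as few cycles as possible.
Its cycles can be ordered as $C_1,\ldots,C_k$ so that for all $i<j$ there is a partite set $P_{ij}$ containing both $u^+$ and $v^-$ for every arc $uv$ from $C_j$ to $C_i$.
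\end{theorem}

We use this theorem in the following form, which is also due to Yeo.

\begin{lemma}\label{lem:onepart}
In Theorem~\ref{thm:yeo}, a single partite set $V^*$ contains $u^+$ and $v^-$ for every arc $uv$ from $C_2\cup\cdots\cup C_k$ to $C_1$.
\end{lemma}

\begin{proof}
Suppose that there are arcs $uv$ from $C_i$ to $C_1$ and $pq$ from $C_j$ to $C_1$ with $P_{1i}\ne P_{1j}$.
Then $i\ne j$ and $v\ne q$, and the vertices $v^-\in P_{1i}$ and $p^+\in P_{1j}$ are adjacent.
An arc $p^+v^-$ would put the successor of $p^+$ in $P_{1j}$ as well, which is impossible.
So $v^-\to p^+$, and likewise $q^-\to u^+$.
Now the two cycles $C_1[v,q^-]\,C_i[u^+,u]\,v$ and $C_1[q,v^-]\,C_j[p^+,p]\,q$ can replace $C_1,C_i,C_j$, contrary to minimality.
\end{proof}

The next lemma describes the obstructions to a cycle factor.
Partitions of this kind were used in \cite{YeoClose}.

\begin{lemma}\label{lem:hall}
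Let $X,X'\subseteq V$ be nonempty sets, not necessarily disjoint, with $e(X,X')=0$.
Then $|X|+|X'|\le2n/3+\alpha$.
If equality holds, then the sets
\[
Y=X\cap X',\qquad Z=V\setminus(X\cup X'),\qquad R_1=X'\setminus X,\qquad R_2=X\setminus X'
\]
form a tight partition.
\end{lemma}

\begin{proof}
Let $h=n-|X|-|X'|=|Z|-|Y|$, and assume that $h\le n/3-\alpha$.
The set $Y$ is independent.
Let $V^*$ be the partite set containing $Y$, or let $V^*=\varnothing$ if $Y=\varnothing$.
For $i\in\{1,2\}$ put $R_i'=R_i\setminus V^*$ and $k_i=|R_i\cap V^*|$.

Both $R_1'$ and $R_2'$ are nonempty.
This is clear if $Y=\varnothing$.
Otherwise, a vertex of $Y$ has its in-neighbors in $R_1'\cup Z$ and its out-neighbors in $R_2'\cup Z$, while $|Z|\le\alpha+h\le n/3<r$.

Write $\varepsilon=\varepsilon(R_1',R_2')$.
Each arc entering $R_1'$ starts in $Z\cup(R_1\cap V^*)$.
Moreover, $R_1'\to Y\cup(R_2\cap V^*)$, and all arcs between $R_1'$ and $R_2'$ leave $R_1'$. Hence
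\[
(|Z|+k_1)|R_1'|\ge(|Y|+k_2)|R_1'|+\varepsilon .
\]
Together with the symmetric count at $R_2'$, this gives
\begin{equation}\label{eq:flow}
\frac{\varepsilon}{|R_1'|}\le h+k_1-k_2
\qquad\text{and}\qquad
\frac{\varepsilon}{|R_2'|}\le h+k_2-k_1 .
\end{equation}
Adding these inequalities and applying Lemma~\ref{lem:cut}, we obtain
\[
2h\ge|R_1'|+|R_2'|-\alpha=n-h-|Y|-(|Y|+k_1+k_2)-\alpha\ge n-h-3\alpha .
\]
Thus $h=n/3-\alpha>0$, and equality holds throughout.
In particular, $Y$ is a whole partite set, $k_1=k_2=0$, and $|Z|=n/3$.
Equality in \eqref{eq:flow} gives $R_2\to Z\to R_1$ and $|R_1|=|R_2|$.
We also have $R_1\to Y\to R_2$.
Finally, each vertex of $Z$ is adjacent to all vertices outside $Z$, so $Z$ is a union of partite sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Let $H=T-F$ and $f=|F|$, so that $3f\le n-3\alpha+3$.

\medskip
\noindent
{\bf Case One: $H$ has no cycle factor.}
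By Hall's theorem, some set $X\subseteq V(H)$ has fewer than $|X|$ out-neighbors in $H$, counting those inside $X$.
Let $X'$ consist of the vertices of $H$ with no in-neighbor in $X$.
Then $e(X,X')=0$ and $|X|+|X'|\ge n-f+1\ge2n/3+\alpha$.
Both sets are nonempty, since the sum of their sizes exceeds $|V(H)|$.
By Lemma~\ref{lem:hall}, we have $3f=n-3\alpha+3$, and there is a tight partition with $F\subseteq Z$.

\medskip
\noindent
{\bf Case Two: $H$ has a cycle factor.}
Suppose that $H$ is not Hamiltonian, and apply Lemma~\ref{lem:onepart} to $H$.
Let $X_1=V(C_1)$ and $X_2=V(H)\setminus X_1$, and put $n_i=|X_i|$ and $a_i=|X_i\cap V^*|$.
Since $X_i$ is spanned by disjoint cycles, $n_i\ge3$ and $a_i\le n_i/2$.
An arc $uv$ from $X_2$ to $X_1$ is determined by the pair $(u^+,v^-)$, so $e(X_2,X_1)\le a_1a_2$.
The regularity of $T$, applied to $X_1$ and to $X_2$, gives
\[
\varepsilon(X_1,X_2)-2a_1a_2\le e(X_1,X_2)-e(X_2,X_1)\le f\min\{n_1,n_2\}.
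\]
Multiply by $1/n_1+1/n_2$, and put $\lambda=2a_1a_2(1/n_1+1/n_2)$.
By Lemma~\ref{lem:cut}, we get $n-f-\alpha-\lambda\le2f$, with strict inequality if $n_1\ne n_2$. Hence
\begin{equation}\label{eq:lambda}
\lambda\ge2\alpha-3,\qquad\text{with strict inequality if $n_1\ne n_2$.}
\end{equation}
On the other hand, $\lambda\le a_1+a_2\le\alpha$, so $\alpha\le3$.
If $\alpha=3$, then $a_1a_2\le2$ and $\lambda\le8/3$, contrary to \eqref{eq:lambda}.
If $\alpha=2$, then $a_1a_2\le1$ and $n\ge12$, so $n_1+n_2\ge2n/3+1\ge9$.
Thus $\lambda\le1$, with equality only if $\{n_1,n_2\}=\{3,6\}$.
This again contradicts \eqref{eq:lambda}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The lemmas in this section hold for all $c\ge4$ and $\alpha\ge2$.
Fix an arc $xy$, and let $S=N^+(y)$ and $A=N^-(x)$.
Neither set contains $x$ or $y$.
For $t\in S$ and $v\in A$, define
\[
\delta(t)=|N^+(t)\setminus S|,\qquad
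\delta'(v)=|N^-(v)\setminus A|,\qquad
O_t=S\cup N^+(t).
\]
Passing to the converse of $T$ exchanges $x$ with $y$, $S$ with $A$, and $\delta$ with $\delta'$.
It preserves the lengths of the cycles through the arc.

For $X\subseteq V$ we have $|V\setminus(X\cup O_t)|=r+\alpha-\delta(t)-|X\setminus O_t|$.
So a vertex $u$ has more than $|V\setminus(X\cup O_t)|$ in-neighbors outside $X$ if and only if
\begin{equation}\label{eq:key}
\delta(t)+|X\setminus O_t|>\alpha+d_X^-(u).
\end{equation}

\begin{lemma}\label{lem:far}
The following statements and their duals in the converse of $T$ hold.
\begin{enumerate}[(1)]
\item Either some $t\in S$ has $\delta(t)>\alpha$, or else $c=4$, every $t\in S$ has $\delta(t)=\alpha$, and $S$ has exactly $\alpha/2$ vertices in each partite set other than $V_y$.
\item If $v\in A$ and $\delta'(v)\ge\alpha$, then every vertex $u\notin A$ has an out-neighbor in $A\cup N^-(v)$.
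\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $S$ lies in $c-1$ partite sets.
So it spans at most $\frac{c-2}{2(c-1)}r^2$ arcs, with equality only if it is divided equally among them. Thus
\[
\sum_{t\in S}\delta(t)=r^2-e(S,S)\ge\frac{cr^2}{2(c-1)}=r\cdot\frac{c\alpha}4,
\]
and the assertion follows.

(2) The sets $N^+(u)$ and $A\cup N^-(v)$ both avoid $x$, and the sum of their sizes is at least $2r+\alpha=n$.
Hence they intersect.
\end{proof}

The next two lemmas restate the argument of \cite[Section 3]{Xia} in the form that we need.

\begin{lemma}\label{lem:shift}
Let $Q$ be a cycle, and let $O,I\subseteq V(Q)$ satisfy $|I|>|Q\setminus O|$.
For each $k\in\{1,\ldots,|Q|\}$, some subpath of $Q$ with $k$ vertices starts in $O$ and ends in $I$.
In particular, some $q\in I$ has $q^+\in O$.
\end{lemma}

\begin{proof}
Moving each vertex of $I$ backwards along $Q$ by $k-1$ steps gives a set of size $|I|$, which must meet $O$.
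The last assertion is the case $k=|Q|$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $P$ be a path from $a$ to $b$ with $k\le\alpha+1$ vertices.
Suppose that $N^-(a)$ and $N^+(b)$ meet each other but avoid $P$.
If $T-F$ is Hamiltonian for all $F\supseteq V(P)$ with $|F|=\alpha+1$, then $P$ lies on cycles of all lengths $k+1,\ldots,n-\alpha-1+k$.
\end{lemma}

\begin{proof}
Since $|N^-(a)\cup N^+(b)|\le2r-1=n-\alpha-1$, we can choose $F\supseteq V(P)$ of size $\alpha+1$ disjoint from $N^-(a)\cup N^+(b)$.
A Hamiltonian cycle of $T-F$ has $2r-1$ vertices.
Apply Lemma~\ref{lem:shift} to it with $O=N^+(b)$ and $I=N^-(a)$, and close each resulting subpath with $P$.
\end{proof}

Let $C$ be a cycle containing $xy$, and let $t=y^+$ and $w=t^+$.
Thus $w=x$ if $C$ is a triangle.
We call $C$ \emph{absorbing} if \eqref{eq:key} holds with $X=V(C)$ for both $u=t$ and $u=w$.
The following lemma provides the long cycles.

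\begin{lemma}\label{lem:absorb}
Let $C$ be an absorbing cycle, and let $|C|\le f\le r$.
If $T-F$ is Hamiltonian for all $F\supseteq V(C)$ with $|F|=f$, then $xy$ lies on a cycle of length $n-f+|C|$.
\end{lemma}

\begin{proof}
Choose $F\supseteq V(C)$ of size $f$ with as many vertices outside $O_t$ as possible.
Let $Q$ be a Hamiltonian cycle of $T-F$.
We first check that each of $t$ and $w$ has more than $|Q\setminus O_t|$ in-neighbors on $Q$.
If $F\setminus C$ is disjoint from $O_t$, this follows from \eqref{eq:key}.
Indeed, deleting a vertex of $F\setminus C$ removes one vertex outside $O_t$, and at most one in-neighbor of each of $t$ and $w$.
Otherwise $V(Q)\subseteq O_t$ by the choice of $F$.
In this case it is enough to note that $t$ and $w$ each have at most $f-1<r$ in-neighbors in $F$.

By Lemma~\ref{lem:shift}, there are $p,q\in V(Q)$ with $p\to t$, $q\to w$, and $p^+,q^+\in O_t$.
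So each of $p^+$ and $q^+$ is dominated by $y$ or by $t$.
We replace the subpath $ytw$ of $C$ as follows.
\begin{itemize}
\item If $y\to p^+$, use $y\,Q[p^+,p]\,t\,w$.
\item If $t\to q^+$, use $y\,t\,Q[q^+,q]\,w$.
\item If neither holds, then $t\to p^+$, $y\to q^+$, and $p\ne q$. Use $y\,Q[q^+,p]\,t\,Q[p^+,q]\,w$.
\end{itemize}
In each case we obtain a cycle that contains $xy$ and has vertex set $V(C)\cup V(Q)$.
\end{proof}

With the same notation, we call $C$ \emph{good} if $\delta(t)>\alpha$ and $O_t\cap C=\{t,w\}$.
Every good cycle is absorbing, because $|C\setminus O_t|=|C|-2$ and each vertex of $C$ has at most $|C|-2$ in-neighbors on $C$.

\begin{lemma}\label{lem:good}
Let $t\in S$ satisfy $\delta(t)>\alpha$.
\begin{enumerate}[(1)]
\item If $t\in A$, or if $t$ has an out-neighbor in $A$, then $xyt$ lies on a good cycle of length at most $4$.
\item In any case, $T$ or its converse has a good cycle of length at most $\min\{5,\alpha+2\}$.
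\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\in A$, then $xytx$ is good.
If $t\notin A$ and $t\to w\in A$, then $x,y\notin O_t$, so $xytwx$ is good.

(2) By (1), we may assume that $t\notin A$ and that $t$ has no out-neighbor in $A$.
Then $t$ dominates none of the $r+2$ vertices of $A\cup\{x,y\}$.
Only $r+\alpha-1$ vertices other than $t$ are not dominated by $t$, so $\alpha\ge3$.
It therefore suffices to find a good cycle of length at most $5$.

If some $v\in A\cap S$ has $\delta'(v)>\alpha$, then the converse of $T$ has a good triangle by (1).
Otherwise there is a vertex $v\in A\setminus S$ with $\delta'(v)\ge\alpha$.
Indeed, by the dual of Lemma~\ref{lem:far}(1), we can take either a vertex with $\delta'(v)>\alpha$ or a vertex of $A\cap V_y$.
By Lemma~\ref{lem:far}(2), $t$ has an out-neighbor $w\in N^-(v)$.
Then $xytwvx$ is a $5$-cycle with $x,y,v\notin O_t$, so it is good.
\end{proof}

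We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Alspach's theorem \cite{Alspach}, we may assume that $\alpha\ge2$.
Let $xy$ be any arc.

We first find a $4$-cycle through $xy$.
If there is none, then $e(S,A)=0$, while $|S|+|A|=n-\alpha\ge2n/3+\alpha$.
Lemma~\ref{lem:hall} gives a tight partition with $R_1=A\setminus S$ and $x\in Z$.
Then $x\to R_1$, which is impossible because $\varnothing\ne R_1\subseteq N^-(x)$.
It remains to find the lengths $5,\ldots,n$.

Let $F\supseteq\{x,y\}$ have at most $\alpha+1$ vertices.
By Theorem~\ref{thm:delete}, $T-F$ is Hamiltonian unless $c=6$ and $T$ has a tight partition with $F\subseteq Z$.
In that event $Z=V_x\cup V_y$.

\medskip
\noindent
{\bf Case One: $T-F$ is Hamiltonian for all $F\supseteq\{x,y\}$ with $|F|\le\alpha+1$.}
This assumption also holds in the converse of $T$.
So by Lemmas~\ref{lem:far}(1) and~\ref{lem:good}(2), we may assume that $T$ has a good cycle $C$ of length $g\le\min\{5,\alpha+2\}$.
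Define a path $P$ with $g-1\le\alpha+1$ vertices by
\[
P=\begin{cases}
xy,&\text{if $C=xytx$},\\
xyt,&\text{if $C=xytwx$},\\
vxyt,&\text{if $C=xytwvx$}.
\end{cases}
\]
Since $O_t\cap C=\{t,w\}$, the first vertex of $P$ has no in-neighbor on $P$, and the last vertex has no out-neighbor on $P$.
The vertex of $C\setminus P$ is dominated by the last vertex of $P$ and dominates the first.
Hence Lemma~\ref{lem:short} gives cycles through $xy$ of all lengths
\[
g,\ldots,n-\alpha+g-2 .
\]
If $g=\alpha+2$, we are done.
Otherwise Lemma~\ref{lem:absorb}, with $f=g,\ldots,\alpha+1$, gives the remaining lengths
\[
n-\alpha+g-1,\ldots,n .
\]

\medskip
\noindent
{\bf Case Two: $c=6$, and $T$ has a tight partition $(Y,Z,R_1,R_2)$ with $Z=V_x\cup V_y$.}
Here $|R_1|=|R_2|=3\alpha/2$, $R_1\subseteq S\setminus A$, and $R_2\subseteq A\setminus S$.
Also, $T-F$ is Hamiltonian whenever $x,y\in F$, $|F|\le\alpha+1$, and $F\not\subseteq Z$.

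Exactly $2\alpha|R_1|$ arcs enter $R_1$, and exactly $\alpha|R_1|+e(R_1,R_2)$ arcs leave it.
So some $b\in R_1$ has at least $\alpha$ out-neighbors in $R_2$.
Lemma~\ref{lem:short} applies to $P=xyb$ and gives the lengths $4,\ldots,n-\alpha+2$.
We may therefore assume that $\alpha\ge3$.

We claim that some $t\in S\setminus Z$ has $\delta(t)>\alpha$ and an out-neighbor in $A$.
If $Y\not\subseteq S$, take $t=b$, which dominates $\alpha$ vertices of $R_2$ and a vertex of $Y\setminus S$.
If $Y\subseteq S$, then $S=Y\cup R_1$, as both sets have size $5\alpha/2$.
Take any $t\in S$ with $\delta(t)>\alpha$, which exists by Lemma~\ref{lem:far}(1).
If $t\in Y$, then $t\to R_2$.
If $t\in R_1$, then the nonempty set $N^+(t)\setminus S$ lies in $R_2$.
This proves the claim.

By Lemma~\ref{lem:good}(1), there is a good cycle $C$ of length at most $4$ containing $t$.
Since $t\notin Z$, Lemma~\ref{lem:absorb} applies with $f=|C|,\ldots,\alpha+1$.
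It gives all the lengths $n-\alpha+3,\ldots,n$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:45}}\label{sec:45}

We keep the notation of Section~\ref{sec:main}.
For $c\in\{4,5\}$ we can no longer delete $\alpha+1$ vertices.
In place of Lemma~\ref{lem:short}, we use two paths through $xy$ of equal length that start at the same vertex and end at $y$ and $t$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:45}]
We have $(c-3)\alpha\ge12$, and $3$ does not divide $c$.
By Theorem~\ref{thm:delete}, $T-F$ is Hamiltonian whenever $1\le|F|\le5$.
Note also that $r\ge\alpha+2\ge5$.

Fix an arc $xy$, and let $\Delta$ be the largest of all the values $\delta(t)$ and $\delta'(v)$.
Passing to the converse if necessary, we may assume that $\Delta=\delta(t)$ for some $t\in S$.
By Lemma~\ref{lem:far}(1), $\Delta\ge\alpha$.
If $\Delta=\alpha$, then $c=4$, both $\delta$ and $\delta'$ are constantly $\alpha$, and $|S\cap V_x|=|A\cap V_y|=\alpha/2$.
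In that case we take $t\in S\cap V_x$ and also fix $v\in A\cap V_y$.

\begin{claim}\label{cl:ham}
The arc $xy$ lies on a Hamiltonian cycle.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:absorb} with $f=|C|$, it suffices to find an absorbing cycle $C$ of length at most $5$ in $T$ or its converse.
If $\Delta>\alpha$, Lemma~\ref{lem:good}(2) provides one.
So let $\Delta=\alpha$.
Then $t$ is not adjacent to $x$, and $v$ is not adjacent to $y$.

Suppose that $t$ has an out-neighbor $w\in A\setminus S$, and let $C=xytwx$.
Then $C\setminus O_t=\{x,y\}$ and $d_C^-(t)=d_C^-(w)=1$, so $C$ is absorbing.
If $v$ has an in-neighbor in $S\setminus A$, the same argument applies in the converse.

Otherwise, $N^+(t)\setminus S$ and $N^-(v)\setminus A$ are subsets of size $\alpha$ of $B=V\setminus(S\cup A\cup\{x,y\})$.
Since $S\cap A\subseteq S\setminus V_x$, we have $|S\cap A|\le\alpha$, and so
\[
|B|=\alpha+|S\cap A|-2<2\alpha .
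\]
Hence some $w\in B$ satisfies $t\to w\to v$.
Let $C=xytwvx$.
As $v\in A\setminus S$, the vertex $t$ does not dominate $v$, so $C\setminus O_t=\{x,y,v\}$.
The in-neighbors of $t$ on $C$ lie in $\{y,v\}$, and those of $w$ lie in $\{t,x\}$.
Thus $C$ is absorbing.
\end{proof}

\begin{claim}\label{cl:reserve}
There is an arc $aa'$ with $a,a'\in A$ and $a\ne t$ such that the set $F=\{x,y,t,a,a'\}$ satisfies
\[
\delta(t)+|F\setminus O_t|>\alpha+d_F^-(a).
\]
Here $a'=t$ is allowed.
\end{claim}

\begin{proof}
Since $|A\setminus\{t\}|\ge r-1>\alpha$, the set $A\setminus\{t\}$ spans an arc.
For any arc $aa'$ within $A$, the in-neighbors of $a$ in $F$ lie in $\{y,t\}$.
Moreover, $y\notin O_t$, and $x\notin O_t$ unless $t\in A$.

If $\Delta\ge\alpha+2$, or if $\Delta=\alpha+1$ and $t\notin A$, then the left side is at least $\alpha+3$.
So any arc within $A\setminus\{t\}$ will do.

If $\Delta=\alpha+1$ and $t\in A$, then $\delta'(t)\le\alpha+1<r$, so $t$ has an in-neighbor $a\in A$.
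Take $a'=t$.
The left side is at least $\alpha+2$, and $d_F^-(a)\le1$.

If $\Delta=\alpha$, take $a=v$.
This vertex has $r-\alpha/2=\alpha$ neighbors in $A$, of which $r-\delta'(v)=\alpha/2$ are in-neighbors.
So it has an out-neighbor $a'\in A$.
Since $t\notin A$, the left side is at least $\alpha+2$.
Since $a$ is not adjacent to $y$, we have $d_F^-(a)\le1$.
\end{proof}

Take $a$, $a'$, and $F$ as in Claim~\ref{cl:reserve}, and let $Q$ be a Hamiltonian cycle of $T-F$.
By \eqref{eq:key}, the vertex $a$ has more than $|Q\setminus O_t|$ in-neighbors on $Q$.
For each $k\in\{1,\ldots,n-5\}$, Lemma~\ref{lem:shift} gives a subpath $P$ of $Q$ with $k$ vertices that starts in $O_t$ and ends in $N^-(a)$.
The first vertex of $P$ is dominated by $y$ or by $t$.
Accordingly,
\[
a\,a'\,x\,y\,P\,a\qquad\text{or}\qquad a\,x\,y\,t\,P\,a
\]
is a cycle of length $k+4$ through $xy$.
This gives the lengths $5,\ldots,n-1$, and Claim~\ref{cl:ham} gives the length $n$.
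\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lengths}]
For $c\ge6$, apply Theorem~\ref{thm:main}.
If $c\in\{4,5\}$ and $n>40$, then Theorem~\ref{thm:45} gives the $n-4$ lengths $5,\ldots,n$ through any arc $xy$.
By Lemma~\ref{lem:far}, there is a vertex $v\in A$ such that $y$ has an out-neighbor in $A\cup N^-(v)$.
So $xy$ also lies on a $3$-cycle or a $4$-cycle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
By Theorem~\ref{thm:45}, we only need a $3$-cycle and a $4$-cycle through each vertex $y$.
Choose $t\in S=N^+(y)$ with $\delta(t)$ maximum.
Lemma~\ref{lem:far}(1) gives $\delta(t)\ge\alpha$ and $\delta(t)>|S\cap V_t|$.
Since $\delta(t)>|V_y\setminus\{y\}|$, the vertex $t$ has an out-neighbor $v\in N^-(y)$.
Since $|S\setminus N^+(t)|=\delta(t)>|S\cap V_t|$, it has an in-neighbor $u\in S$.
The required cycles are $ytvy$ and $yutvy$.
\end{proof}

Zhou and Zhang \cite{ZZ} gave a regular $5$-partite tournament with an arc on no $4$-cycle.
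We finish with explicit infinite families for $c=4$ and $c=5$, which show that the starting length in Theorem~\ref{thm:45} cannot be lowered.

\begin{proposition}\label{prop:noC4}
Let $m\ge1$, and let $(c,\alpha)$ be $(4,4m)$ or $(5,8m)$.
Then some regular $c$-partite tournament with partite sets of cardinality $\alpha$ has an arc that lies on no $4$-cycle.
\end{proposition}

\begin{proof}
First let $m=1$.
Take three partite sets with $V_1\to V_2\to V_3\to V_1$, and choose $x\in V_2$ and $y\in V_3$.
Split each of the other $c-3$ partite sets into two equal halves, and put one half in $R_1$ and the other in $R_2$.
Direct all edges between $R_1$ and $R_2$ towards $R_2$, and let
\[
R_1\to V_1\cup\{x,y\}\to R_2\to(V_2\cup V_3)\setminus\{x,y\}\to R_1 .
\]
If $c=4$, each $R_i$ is independent.
If $c=5$, each $R_i$ induces $K_{4,4}$, which we give a $2$-regular orientation.

Since $|R_1|=|R_2|$, each vertex of $V_1\cup V_2\cup V_3$ has equal indegree and outdegree.
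A vertex of $R_1$ has $2\alpha-2$ in-neighbors and $\alpha+2+(c-4)\alpha/2$ out-neighbors outside $R_1$.
These numbers agree for both choices of $(c,\alpha)$, and the count for $R_2$ is symmetric.
So the digraph is regular.

We have $N^+(y)=V_1\cup R_2$ and $N^-(x)=V_1\cup R_1$.
No arc goes from the first set to the second, so $xy$ lies on no $4$-cycle.
For general $m$, replace each vertex by $m$ independent copies.
This preserves both regularity and the absence of such arcs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alspach}
B.~Alspach, Cycles of each length in regular tournaments, \emph{Canad. Math. Bull.} 10 (1967), 283--286.

\bibitem{BGH}
J.~Bang-Jensen, G.~Gutin, and J.~Huang, A sufficient condition for a semicomplete multipartite digraph to be Hamiltonian, \emph{Discrete Math.} 161 (1996), 1--12.

\bibitem{CWWY}
Y.~Chang, Z.~Wang, S.~Wei, and J.~Yan, Cycles in regular multipartite tournaments, arXiv:2611.06468 (2026).

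\bibitem{Xia}
W.~Xia, 4-arc-pancyclicity of regular multipartite tournaments, arXiv:2609.12372 (2026).

\bibitem{Yeo1997}
A.~Yeo, One-diregular subgraphs in semicomplete multipartite digraphs, \emph{J. Graph Theory} 24 (1997), 175--185.

\bibitem{YeoClose}
A.~Yeo, How close to regular must a semicomplete multipartite digraph be to secure Hamiltonicity?, \emph{Graphs Combin.} 15 (1999), 481--493.

\bibitem{YeoVertex}
A.~Yeo, Diregular $c$-partite tournaments are vertex-pancyclic when $c\ge5$, \emph{J. Graph Theory} 32 (1999), 137--152.

\bibitem{Yeo2007}
A.~Yeo, Paths and cycles containing given arcs, in close to regular multipartite tournaments, \emph{J. Combin. Theory Ser. B} 97 (2007), 949--963.

\bibitem{ZZ}
G.~Zhou and K.~Zhang, Cycles containing a given arc in regular multipartite tournaments, \emph{Discrete Math.} (2002).

\end{thebibliography}

\end{document}
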